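\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\nt}[1]{\|#1\|_{\T}}
\newcommand{\tail}{\operatorname{tail}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\LE}{\operatorname{LE}}

\begin{document}

\title[Optimal polynomial localization]{Optimal Arithmetic Polynomial Localization for Power-Law Quasi-Periodic Long-Range Operators on $\ell^2(\Z^d)$}
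\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the operator on $\ell^2(\Z^d)$ with cosine potential, a frequency of Diophantine exponent $\tau$, and hopping of size $O(|m|^{-s})$. If $s>2\tau$ and the dual cocycles can be conjugated close to constants, we prove pure point spectrum at every phase of Diophantine exponent less than $s$, and dynamical localization in expectation with every exponent less than $s-\tau$. This covers all small hoppings, and small power-law perturbations of the almost Mathieu operator at every supercritical coupling. We also prove that the three thresholds $2\tau$, $s$ and $s-\tau$ are optimal.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the quasi-periodic long-range operator
\begin{equation}\label{op}
(L_\theta u)(n)=\sum_{m\in\Z^d}\widehat V_m\,u(n-m)+2\cos2\pi(\theta+n\alpha)\,u(n),\qquad n\in\Z^d .
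\end{equation}
Here $n\alpha$ stands for $\langle n,\alpha\rangle$, the vector $(1,\alpha)$ is rationally independent, and $V$ is a real function on $\T^d$ in the class
\[
\cB_s=\Big\{f:\ |f|_s:=\sup_m(1+|m|)^s\|\widehat f(m)\|<\infty\Big\},\qquad |m|=|m_1|+\dots+|m_d|.
\]
Note that $C^{k'}\subset\cB_{k'}$. The Aubry dual of \eqref{op} is the Schr\"odinger operator
\[
(H_x\psi)(n)=\psi(n+1)+\psi(n-1)+V(x+n\alpha)\psi(n),\qquad n\in\Z .
\]
We write $\Sigma$ for its spectrum and $S_E^V=\left(\begin{smallmatrix}E-V&-1\\1&0\end{smallmatrix}\right)$ for its cocycle.

\subsection{Polynomial spectral and dynamical localization}
Let $\nt{\cdot}$ be the distance to $\Z$. We write $\alpha\in\mathrm{DC}_d(\kappa,\tau)$ if $\nt{n\alpha}>\kappa|n|^{-\tau}$ for all $n\ne0$; this forces $\tau\ge d$. For phases we put
\[
\Theta_\gamma^\sigma=\{\theta:\nt{2\theta-n\alpha}\ge\gamma(1+|n|)^{-\sigma}\ \text{for all }n\in\Z^d\},\qquad
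\Theta^\sigma=\bigcup_{0<\gamma\le1}\Theta^\sigma_\gamma .
\]
A phase is \emph{rational} if $2\theta\in\Z^d\alpha+\Z$. The exact Diophantine exponents are
\[
\omega(\alpha)=\limsup_{|n|\to\infty}\frac{-\log\nt{n\alpha}}{\log|n|},\qquad
\omega(\alpha,\theta)=\limsup_{|n|\to\infty}\frac{-\log\nt{2\theta-n\alpha}}{\log|n|}.
\]
Let $\{e_n\}$ be the standard basis, and let $Q_\theta(n)=\sup_{t}|\langle e_n,e^{-\ii tL_\theta}e_0\rangle|$. The following terminology is that of \cite{CLSW}.

\begin{definition}
The operator $L_\theta$ has \emph{$k$-polynomial spectral localization} ($k$-PSL) if its spectrum is pure point and every eigenfunction is $O(|n|^{-k})$. The family has \emph{$k$-polynomial dynamical localization in expectation} ($k$-PDL) if the spectrum is pure point for a.e.\ $\theta$ and $\int_\T Q_\theta(n)\,d\theta=O(|n|^{-k})$.
\end{definition}

For small exponentially decaying hopping, Ge and You \cite{GY} proved localization on an arithmetic set of phases, and Ge, You and Zhou \cite{GYZ} proved exponential dynamical localization in expectation. For the almost Mathieu operator, Jitomirskaya and Liu \cite{JL} found the exact transition in the phase.

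For $V\in C^{k'}$, polynomial localization goes back to Cai and Ge \cite{CG} and its dynamical version to Shan \cite{Sh}. Shi and Wen \cite{SW} treated cosine-type potentials by multi-scale analysis. The closest work is that of Cai, Lv, Shan and Wang \cite{CLSW}. They derive $k$-PSL on $\Theta^\tau$ and $k$-PDL from a list of quantitative bounds on the reducing conjugacies. They verify these bounds for small $V\in C^{k'}$, in a range that requires $k'>1458\tau$ and $k<k'/4$. For reducibility alone, Cai, Lv and Wang \cite{CLW} need $k'>14\tau+2$ and lose $10\tau+3$ derivatives. For monotone potentials, which have no phase resonances, Cao, Shi and Wang \cite{CSW} recently obtained localization for all $s>\tau$.

We determine the optimal exponents for the cosine potential. Our criterion uses a different hypothesis from that of \cite{CLSW}. It asks for one conjugacy at each energy, with no bound on its size.

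\begin{definition}\label{AR}
A real $V\in\cB_s$ is \emph{$\epsilon_0$-almost reducible} if for every $E\in\Sigma$ there is $Z:2\T^d\to\mathrm{SL}(2,\R)$, of some degree $n_Z$, such that $e^{-\pi\ii n_Zx}Z(x)\in\cB_s$ and
\[
Z(x+\alpha)^{-1}S_E^V(x)Z(x)=Ae^{F(x)},\qquad A\ \text{constant},\quad\|A\|<4,\quad|F|_s<\epsilon_0 .
\]
\end{definition}

\begin{theorem}\label{main}
Let $\alpha\in\mathrm{DC}_d(\kappa,\tau)$ and $s>2\tau$. There is $\epsilon_0=\epsilon_0(\kappa,\tau,d,s)>0$ such that the following hold for every $\epsilon_0$-almost reducible $V\in\cB_s$.
\begin{enumerate}[label=(\Alph*)]
\item Let $\tau\le\sigma<s$ and $\theta\in\Theta^\sigma$. Then $L_\theta$ has simple pure point spectrum, and every eigenfunction satisfies $\sum_n(1+|n|)^k|u(n)|<\infty$ for all $k<s-\sigma$.
\item For all $k<s-\tau$,
\[
\sum_{n\in\Z^d}(1+|n|)^k\int_\T Q_\theta(n)\,d\theta<\infty .
\]
\end{enumerate}
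In particular, $k$-PSL on $\Theta^\tau$ and $k$-PDL hold for all $k<s-\tau$.
\end{theorem}

\begin{corollary}\label{cor}
Let $\alpha\in\mathrm{DC}_d(\kappa,\tau)$ and $s>2\tau$. The hypothesis of Theorem~\ref{main} holds in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item $|V|_s$ is small in terms of $\kappa,\tau,d,s$.
\item $d=1$ and $V=V_0+W$, where $V_0$ is analytic, its cocycles are subcritical on the spectrum, and $|W|_s$ is small in terms of $V_0,\alpha,s$.
\end{enumerate}
\end{corollary}

Taking $V_0=2\lambda^{-1}\cos2\pi x$ in (ii) covers small power-law perturbations of the almost Mathieu operator for every $\lambda>1$.

The number $\tau$ may be chosen arbitrarily close to $\omega(\alpha)$. The next theorem therefore shows that all three thresholds are optimal.

\begin{theorem}\label{sharp}
\begin{enumerate}[label=(\Alph*)]
\item Let $0<s<2\omega(\alpha)$ and $\epsilon>0$. There is a real $V$ with $\sum_m(1+|m|)^s|\widehat V_m|<\epsilon$ such that $L_\theta$ has some continuous spectrum for a.e.\ $\theta$.
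\end{enumerate}
Now let $\alpha,s,V$ be as in Theorem~\ref{main}, and suppose that $\widehat V_m=\epsilon(1+|m|)^{-s}$ for all large $|m|$, with $\epsilon\ne0$.
\begin{enumerate}[label=(\Alph*),start=2]
\item If $k$-PDL holds, then $k\le s-\omega(\alpha)$. If $\theta\in\Theta^\sigma$ with $\sigma<s/2$, and some eigenfunction of $L_\theta$ is $O(|n|^{-k})$, then $k\le s-\max\{\omega(\alpha),\omega(\alpha,\theta)\}$.
\item If $\omega(\alpha,\theta)>s$, then $L_\theta$ has no eigenvalues.
\end{enumerate}
\end{theorem}

\begin{remark}
For a.e.\ $\alpha$ one has $\omega(\alpha)=d$, so the critical hopping exponent is $2d$ and the critical decay exponent is $s-d$. For the hopping in (B) and (C) there is a sharp transition in the phase. At a non-rational $\theta$, the spectrum is pure point if $\omega(\alpha,\theta)<s$ and purely continuous if $\omega(\alpha,\theta)>s$.
\end{remark}

\begin{remark}
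We do not decide the equality cases $s=2\omega(\alpha)$, $k=s-\omega(\alpha)$ and $\omega(\alpha,\theta)=s$, and we do not treat rational phases. For $s/2\le\omega(\alpha,\theta)<s$ we prove only the upper bound on the eigenfunctions.
\end{remark}

\subsection{Novelty of the proof}
Our KAM scheme uses no analytic approximation. It removes resonances by rotations, as Eliasson's scheme does \cite{El}. It sorts Fourier modes by the size of their divisor, as in \cite{HY,KLM}. The modes that survive a step are sparse, and this alone makes the perturbation contract. Sparsity plays a similar part in the Schur complement method of \cite{CSW}.

The cosine potential brings a further difficulty, because the constant part of the cocycle may be nearly parabolic. We rescale it by exactly the amount needed and record the accumulated cost $b_j$. In the worst case $b_j$ is about $N^\tau$ at length $N$, which is why $s>2\tau$ is needed. But $b_j$ is $N^{o(1)}$ on average, and its square root cancels when the eigenfunction is normalized. These two facts give the exponent $s-\tau$.

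Completeness for a.e.\ phase is the argument of \cite{JK,AYZ}, and the passage to every Diophantine phase follows the plan of \cite{GY}. To reach all $\sigma<s$ we sum over chains of reflected localization centers, a structure found in \cite{JL} for the almost Mathieu operator. Theorem~\ref{sharp}(C) adapts the reflection idea of \cite{JS}. Theorem~\ref{sharp}(A) produces a positive Lyapunov exponent near the edge of the spectrum (compare \cite{Bj}), using a Wegner estimate for a randomized sampling function (compare \cite{Ch}).

Section 2 fixes notation. Section 3 states the almost reducibility theorem and constructs the eigenfunctions. Sections 4 and 5 prove the two parts of Theorem~\ref{main}. Section 6 proves the almost reducibility theorem and Corollary~\ref{cor}. Section 7 proves Theorem~\ref{sharp}.

\section{Preliminaries}

Except in Section~\ref{sec:counter}, we assume $\alpha\in\mathrm{DC}_d(\kappa,\tau)$, $\kappa\le1$ and $s>2\tau$. Constants $C,c>0$ depend on $\kappa,\tau,d,s$, and also on $\sigma$ and $V$ once these are fixed.

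\subsection{Scales and Fourier norms}
Put $N_j=4^{j^2}$ and $\delta_j=100^{-\tau-1}\kappa N_j^{-\tau}$ for $j\ge0$. Then
\begin{equation}\label{sep}
\nt{n\alpha}>100\,\delta_j\qquad\text{for }0<|n|\le100N_j .
\end{equation}
We write $X\preceq_jY$ if $X\le C^{j+1}Y$. Since $C^{j+1}=N_j^{o(1)}$, such factors do not affect exponents. Note that $N_{j+1}/N_j\preceq_j1$ and $\sum_{l\ge j}C^l(N_j/N_l)^c\preceq_j1$.

For a function $F$ on $\T^d$, let $\|F\|_0$ be the supremum norm, and let
\[
\|F\|_W=\sum_n\|\widehat F(n)\|,\qquad\tail_R(F)=\sum_{|n|>R}\|\widehat F(n)\| .
\]
We also write $\tail_R$ for sequences. For an integer $N\ge1$ define
\[
\|F\|_{(N)}=\sup_{a\in\Z^d}(1+|a|)^s\sum_{n\in Na+[0,N)^d}\|\widehat F(n)\| ,
\]
so that $\|F\|_{(1)}=|F|_s$. Since $s>d$, we have $\sum_b(1+|a-b|)^{-s}(1+|b|)^{-s}\le C(1+|a|)^{-s}$. Summing over cubes gives, uniformly in the integers $N,K\ge1$ and in $R>0$,
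\begin{equation}\label{norms}
\begin{gathered}
\|FG\|_{(N)}\le C\|F\|_{(N)}\|G\|_{(N)},\qquad\|F\|_W+\|F\|_{(KN)}\le C\|F\|_{(N)},\\
\tail_R(F)\le C(R/N)^{d-s}\|F\|_{(N)} .
\end{gathered}
\end{equation}
Multiplication by $e^{2\pi\ii qx}$ with $|q|\le2N$ is uniformly bounded for $\|\cdot\|_{(N)}$. Finally, suppose that $\widehat F$ is supported in $|n|\ge KN/2$ and has a bounded number of nonzero terms in each cube of side $KN$. Estimating each term separately gives
\begin{equation}\label{sparse}
\|F\|_{(KN)}\le CK^{-s}\|F\|_{(N)} .
\end{equation}

\subsection{Rotation number, hyperbolicity and density of states}
Conjugation by the unitary matrix $M=\frac{1+\ii}2\left(\begin{smallmatrix}1&\ii\\1&-\ii\end{smallmatrix}\right)$ identifies $\mathrm{SL}(2,\R)$ with $\mathrm{SU}(1,1)$. The rotation by $2\pi\beta$ becomes $\Lambda_\beta=\operatorname{diag}(e^{2\pi\ii\beta},e^{-2\pi\ii\beta})$. For $q\in\Z^d$ put
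\[
X^{[q]}(x)=\Lambda_{qx/2}\,X(x)\,\Lambda_{-qx/2}.
\]
This multiplies the upper right entry of $X$ by $e^{2\pi\ii qx}$ and the lower left entry by $e^{-2\pi\ii qx}$.

We use the following standard facts; see \cite{DF}.
\begin{itemize}
\item A conjugacy of degree $q$, that is, one homotopic to $\Lambda_{qx/2}$, lowers the fibered rotation number $\rho$ by $q\alpha/2$ modulo $1$. Moreover $\nt{\rho(\cA)-\beta}\le C\|\cA-\Lambda_\beta\|_0$.
\item $E\in\Sigma$ if and only if $S_E^V$ is not uniformly hyperbolic.
\item The density of states measure $\cN$ has no atoms and has support $\Sigma$. One has $\cN(-\infty,E]=1-2\rho(E)$, where $\rho(E)\in[0,1/2]$ is the rotation number of $S_E^V$. Outside $\Sigma$, $\rho(E)$ is a rational phase.
\item The Lyapunov exponent is $\LE(z)=\int\log|z-E|\,d\cN(E)$.
\end{itemize}
Consequently, each non-rational $\theta\in[0,1/2]$ equals $\rho(E(\theta))$ for a unique $E(\theta)\in\Sigma$. We set $E(-\theta)=E(\theta)$. The function $E(\cdot)$ is continuous on the non-rational phases.

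\subsection{Aubry duality}\label{sec:aubry}
A \emph{Bloch wave} of phase $\theta$ for a cocycle $\cA$ is a nonzero $\Psi\in L^2(\T^d,\mathbb C^2)$ with $\cA(x)\Psi(x)=e^{2\pi\ii\theta}\Psi(x+\alpha)$. For $\cA=S_E^V$, the map $\Psi\mapsto\widehat\Psi_1$ is a bijection onto the eigenfunctions of $L_\theta$ with eigenvalue $E$, and $\|\Psi\|_2=\sqrt2\|\widehat\Psi_1\|_2$. A cocycle with a Bloch wave has zero Lyapunov exponent, by Poincar\'e recurrence and Oseledets' theorem.

With $(T_mu)(n)=u(n-m)$ we have $L_\theta T_m=T_mL_{\theta+m\alpha}$. The map $u\mapsto\overline{u(-\,\cdot)}$ intertwines $L_\theta$ and $L_{-\theta}$. If $\mu_\theta$ is the spectral measure of $L_\theta$ and $e_0$, then $\int\mu_\theta\,d\theta=\cN$.

\section{Good eigenfunctions of dual operators}

\subsection{Resonances and conjugacies}
Let $\phi\in\R$. Step $j$ is \emph{resonant} for $\phi$ if $\nt{2\phi-q\alpha}\le\delta_j$ for some $|q|<N_j$. By \eqref{sep} this $q$ is unique. We denote it by $q_j$ and call it a \emph{resonance} of $\phi$. At a non-resonant step we put $q_j=0$.

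The \emph{level} $\iota(q)$ of a vector $q$ is the least $i\ge0$ with $|q|<N_i$. If step $j$ is resonant, then all steps from $\iota(q_j)$ to $j$ are resonant with the same vector. There is at most one resonance of each level. Put
\[
i(j)=\begin{cases}\iota(q_j)&\text{if step $j$ is resonant},\\ j&\text{otherwise},\end{cases}
\qquad\Delta_j=\max\{\nt{2\phi-q_j\alpha},\delta_{j+1}\}.
\]

Call an $\mathrm{SU}(1,1)$-valued cocycle $\cA=A_0e^{F_0}$ \emph{near-constant} if $\|A_0\|<4$, $|F_0|_s<\epsilon_0$, and $\cA$ is not uniformly hyperbolic. The next theorem fixes $\epsilon_0$. It is proved in Section~\ref{sec:kam}.

\begin{theorem}\label{kam}
Let $\epsilon_0$ be small, and let $\cA$ be near-constant with rotation number $\phi$. There are positive definite $P_j\in\mathrm{SU}(1,1)$ with eigenvalues $\lambda_j^{\pm1/2}$, $\lambda_j\ge1$, and functions $Y_j:\T^d\to\mathrm{su}(1,1)$, all Borel in $(A_0,F_0)$, with the following properties. Put
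\[
B_j=(P_0e^{Y_0})^{[q_0]}\cdots(P_{j-1}e^{Y_{j-1}})^{[q_{j-1}]},\qquad b_j=\lambda_0\cdots\lambda_{j-1},\qquad y_j=b_jN_j^{\tau-s}.
\]
Then:
\begin{enumerate}[label=(\roman*)]
\item $\|B_j(\cdot+\alpha)^{-1}\cA B_j-\Lambda_\phi\|_0\le C\delta_j$;
\item $\lambda_j\le C(N_{j+1}/N_j)^\tau$, $\|Y_j\|_{(N_j)}\le1$ and $\|Y_j\|_{(N_j)}\preceq_jy_j$;
\item $b_{j+1}-b_j\preceq_jb_{i(j)}^2N_{i(j)}^{-s}/\Delta_j$;
\item $\|B_j^{-1}\Psi\|_2\preceq_jb_j^{-1/2}\|\Psi\|_2$ for every Bloch wave $\Psi$ of $\cA$, of any phase.
\end{enumerate}
\end{theorem}

From (ii), (iii) and $s>2\tau$ we get
\begin{equation}\label{conseq}
b_j\preceq_jN_j^\tau,\quad\|B_j\|_W\preceq_jb_j^{1/2},\quad y_l\preceq_ly_j\ \ (l\ge j),\quad
\lambda_j-1\preceq_j\frac{b_{i(j)}N_{i(j)}^{-s}}{\Delta_j}.
\end{equation}
In particular $\lambda_j-1\preceq_jy_j$ at a non-resonant step.

The next two lemmas show that $b_j$ is usually far below its worst value.

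\begin{lemma}\label{avg}
Let $\mathcal X$ be a family of near-constant cocycles whose rotation numbers are $\delta_j$-separated in $\T$. Then $\sum_{\mathcal X}b_j\preceq_j\delta_j^{-1}$.
\end{lemma}

\begin{proof}
Let $\Gamma_j$ be the supremum of $\delta_j\sum_{\mathcal X}b_j$ over such families. It is finite by \eqref{conseq}. By (iii) and \eqref{conseq},
\[
b_j\preceq_j1+\sum_{l<j}\delta_l^{-1}N_{i(l)}^{\tau-s}\,b_{i(l)} .
\]
Fix $i\le l<j$ and consider the members of $\mathcal X$ with $i(l)=i$. Cut $\T$ into arcs of length between $\delta_i$ and $2\delta_i$. Each arc contains the rotation numbers of at most $C\delta_l/\delta_j$ of these members. This is clear if $i=l$. If $i<l$, they satisfy $\nt{2\phi-q\alpha}\le\delta_l$ with $|q|<N_i$, and \eqref{sep} allows only one $q$ for each arc.

In each arc choose the member with the largest $b_i$. The chosen members split into three $\delta_i$-separated families. So the sum of $b_i$ over all members with $i(l)=i$ is at most $C(\delta_l/\delta_j)\Gamma_i/\delta_i$. It follows that
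\[
\Gamma_j\le C_1^{j+1}\Big(1+\sum_{i<j}N_i^{2\tau-s}\Gamma_i\Big)
\]
for some constant $C_1$. By induction, $\Gamma_j\le C_1^{j+1}\prod_{i<j}(1+C_1^{i+1}N_i^{2\tau-s})$. The infinite product converges.
\end{proof}

\begin{lemma}\label{dio}
Let $\tau\le\sigma<s$ and $\phi\in\Theta^\sigma_\gamma$. For each $\eta>0$ there is $D$, independent of $\cA$ and $\gamma$, such that for all $j$
\[
b_j\le D\gamma^{-D}N_j^\eta,\qquad\lambda_j-1+\|Y_j\|_W\le D\gamma^{-D}N_j^{-c}.
\]
\end{lemma}

\begin{proof}
Suppose that $b_j\le D\gamma^{-D}N_j^\beta$ for all $j$, where $0<\beta<s/2$. By \eqref{conseq} this holds for any $\beta\in(\tau,s/2)$. Put $t=1-2\beta/s$. For $l<j$ and $i=i(l)$ we have $\Delta_l\ge\gamma N_i^{-\sigma}$ and $\Delta_l\ge\delta_j$. Hence
\[
\frac{b_i^2N_i^{-s}}{\Delta_l}\le D^2\gamma^{-2D-1}N_i^{-(s-\sigma)t}\delta_j^{-(1-t)}\le CD^2\gamma^{-2D-1}N_j^{2\tau\beta/s}.
\]
By (iii), we may replace $\beta$ by any number above $2\tau\beta/s$, at the cost of enlarging $D$. Since $2\tau/s<1$, finitely many repetitions prove the first bound.

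Now take $\eta=(s-\sigma)/2$. By \eqref{conseq} and (ii), $\lambda_j-1+\|Y_j\|_W\preceq_jD\gamma^{-D-1}N_{i(j)}^{-\eta}$. Moreover $N_{i(j)}^\sigma\ge\gamma N_j^\tau$. Indeed, either $i(j)=j$ or $\gamma N_{i(j)}^{-\sigma}\le\nt{2\phi-q_j\alpha}\le\delta_j$. The second bound follows.
\end{proof}

For $1\le i\le J$, define the set of \emph{centers} $\cC_{i,J}(\phi)$ to consist of all sums
\[
-q^{(1)}+q^{(2)}-\dots+(-1)^hq^{(h)},\qquad h\ge0,
\]
of resonances of $\phi$ with $J\ge\iota(q^{(1)})>\dots>\iota(q^{(h)})>i$. It contains $0$.

\begin{lemma}\label{structure}
Let $1\le i\le J$. Up to an error $\preceq_Jy_i$ in $\|\cdot\|_W$, the first column of $b_J^{-1/2}B_J$ has Fourier support within distance $3N_i$ of $\cC_{i,J}(\phi)$. Moreover,
\begin{equation}\label{tailB}
b_J^{-1/2}\tail_{3N_i}(B_J)\preceq_Jy_i+\sum_{l<J,\ \iota(q_l)>i}\min\{1,\lambda_l-1\}.
\end{equation}
\end{lemma}

\begin{proof}
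The matrix $b_J^{-1/2}B_J$ is the product of the $J$ factors $(\lambda_l^{-1/2}P_le^{Y_l})^{[q_l]}$, each bounded in $\|\cdot\|_W$. We modify these factors.

For $l<i$, truncate $e^{Y_l}$ to the modes $|n|\le N_i/i$. By \eqref{norms} and $\tau\ge d$, the error is $\preceq_ib_lN_l^{\tau-d}N_i^{d-s}\le y_i$. The product of these $i$ factors then has degree at most $N_i+\sum_{l<i}N_l\le2N_i$.

For $l\ge i$, replace $e^{Y_l}$ by $I$. If step $l$ is non-resonant, also replace $P_l$ by $I$. Each error is $\preceq_ly_l\preceq_Jy_i$.

Group the remaining factors by resonance. They form matrices $X^{[q]}$ with $X$ constant, ordered by increasing level. At most one has level $\le i$, and its degree is less than $N_i$. Apply the others to $(1,0)^T$, starting from the right. Passing from the first component to the second shifts the mode by $-q$, and passing back shifts it by $+q$. So only modes in $\cC_{i,J}(\phi)$ appear. This proves the first statement.

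For \eqref{tailB}, also replace $P_l$ by $I$ whenever $\iota(q_l)>i$. This changes the $l$th factor by at most $C\min\{1,\lambda_l-1\}$, and leaves a polynomial of degree at most $3N_i$.
\end{proof}

\subsection{Eigenfunctions}\label{sec:eig}
Let $V$ be $\epsilon_0$-almost reducible. As $\cB_s$ is a Banach algebra, a conjugacy $Z$ that works in Definition~\ref{AR} at one energy works at all nearby energies. By compactness, finitely many $Z$ suffice. At each $E\in\Sigma$ we use the first one that works, and we put
\[
\cA=MAe^FM^{-1},\qquad Z_0(x)=e^{-\pi\ii n_Zx}Z(x)M^{-1}.
\]
Then $\cA$ is near-constant, with rotation number $\phi=\rho(E)-n_Z\alpha/2$. Multiplication by $Z_0$ maps Bloch waves of $\cA$ of phase $\vartheta$ bijectively to those of $S_E^V$ of phase $\vartheta+n_Z\alpha/2$.

For non-rational $\theta\in[0,1/2]$, let $\phi(\theta)$, $b_j(\theta)$ and $y_j(\theta)$ be the data at $E(\theta)$. Extend $\phi$ as an odd function and $b_j,y_j$ as even functions. The non-rational phases split into finitely many Borel \emph{pieces}. Each lies in one half of $\T$, and on each $\theta-\phi(\theta)$ is a constant in $\frac12\Z^d\alpha$. If one of $\theta$ and $\phi(\theta)$ lies in $\Theta^\sigma_\gamma$, the other lies in $\Theta^\sigma_{c\gamma}$. For a resonance $q$ of $\phi=\phi(\theta)$ put
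\[
a(q)=\min\Big\{1,\ \frac{b_{\iota(q)}N_{\iota(q)}^{-s}}{\nt{2\phi-q\alpha}}\Big\}.
\]

\begin{theorem}\label{good}
Let $\tau\le\sigma<s$ and $\theta\in\Theta^\sigma_\gamma$. Then $E(\theta)$ is a simple eigenvalue of $L_\theta$. Its normalized eigenfunction $u_\theta$ satisfies $\sum_nu_\theta(n)\ne0$. There is $D\ge1$, independent of $\theta$ and $\gamma$, such that whenever $i\ge1$ and $N_J\ge(N_i/\gamma)^D$,
\begin{gather}
\|u_\theta\|_1\preceq_J1,\qquad\tail_{4N_i}(u_\theta)\preceq_Jy_i+\sum_{\iota(q)>i}a(q),\label{e1}\\
|u_\theta(n)|\preceq_Jy_i\qquad\text{if }\dist(n,\cC_{i,J}(\phi))>4N_i .\label{e2}
\end{gather}
The sum runs over the resonances of $\phi$. Moreover, for each $\eta>0$ there is $D'$ such that
\begin{equation}\label{e3}
\tail_R(u_\theta)\le D'\gamma^{-D'}R^{\sigma-s+\eta},\qquad R\ge1 .
\end{equation}
\end{theorem}

\begin{proof}
By reflection we may assume $\theta\in[0,1/2]$. We have $\|B_{l+1}-B_l\|_W\preceq_lb_l^{1/2}(\lambda_l-1+\|Y_l\|_W)$. By Lemma~\ref{dio}, $b_l$ is bounded and $B_l$ converges in $\|\cdot\|_W$. By (i), the limit $B_\infty$ conjugates $\cA$ to $\Lambda_\phi$. Since $\phi$ is not rational, the Bloch waves of $\cA$ of phase $\phi$ are exactly the multiples of the first column $\Psi$ of $B_\infty$. So $E(\theta)$ is a simple eigenvalue. Its eigenfunction is the sequence of Fourier coefficients of $(Z_0\Psi)_1$.

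For any $B\in\mathrm{SU}(1,1)$, the matrix $Z_0(0)B$ is an element of $\mathrm{SL}(2,\R)$ times $M^{-1}$. Hence
\begin{equation}\label{nonvanish}
|(Z_0(0)B)_{11}|\ge c\|B\|^{-1}.
\end{equation}
Taking $B=B_\infty(0)$ gives $\sum_nu_\theta(n)\neq0$.

The vector $B_l^{-1}\Psi$ is the first column of an $\mathrm{SU}(1,1)$ matrix, so its length is at least $1$. Thus (iv) gives
\[
b_l^{1/2}\preceq_l\|\Psi\|_2\qquad\text{for every }l .
\]
Together with Lemma~\ref{dio}, this shows that $\sum_{l\ge J}\|B_{l+1}-B_l\|_W\le N_i^{-s}\|\Psi\|_2$ once $N_J\ge(N_i/\gamma)^D$ with $D$ large. Apply Lemma~\ref{structure}, and note that $\min\{1,\lambda_l-1\}\preceq_la(q_l)$ at resonant steps by \eqref{conseq}. This proves \eqref{e1} and \eqref{e2} for $\widehat\Psi/\|\Psi\|_2$, with $3N_i$ in place of $4N_i$. They pass to $u_\theta$ because $\|Z_0\Psi\|_2\ge c\|\Psi\|_2$ and $\tail_{N_i}(Z_0)\le CN_i^{d-s}\le Cy_i$.

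For \eqref{e3}, take the least admissible $J$, so that $C^J\le C_\eta(N_i/\gamma)^\eta$. Then use Lemma~\ref{dio} and $a(q)\le C\gamma^{-1}b_{\iota(q)}N_{\iota(q)}^{\sigma-s}$ in \eqref{e1}.
\end{proof}

\begin{remark}
The entries of the real conjugacy $ZM^{-1}B_\infty M$ are combinations of $Z_0\Psi$ and its conjugate, up to a character. So $S_E^V$ is $C^k$-reducible for every $k<s-\sigma$ when $\rho(E)\in\Theta^\sigma$. For small $V\in C^{k'}$ and $\sigma=\tau$, this needs only $k'>2\tau$ and loses any amount of regularity above $\tau$.
\end{remark}

\section{Arithmetic polynomial spectral localization}

Let $\tau\le\sigma<s$ and $\theta\in\Theta^\sigma$. The vectors $T_mu_{\theta+m\alpha}$ are eigenfunctions of $L_\theta$ with the distinct eigenvalues $E(\theta+m\alpha)$, so they are orthonormal. Put
\[
w_m(\theta)=|u_{\theta+m\alpha}(-m)| .
\]
Bessel's inequality gives $\sum_mw_m^2\le1$. If $\sigma>d$, then $\Theta^\sigma$ has full measure and $\int\sum_mw_m^2\,d\theta=\int\|u_\theta\|_2^2\,d\theta=1$. Therefore
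\begin{equation}\label{ae}
\sum_mw_m(\theta)^2=1\qquad\text{for a.e. }\theta .
\end{equation}

\subsection{Uniformity}

\begin{lemma}\label{unif}
There is $c>0$ such that $\sum_{R\le|m|<2R}w_m(\theta)\le C_\gamma R^{-c}$ for all $\theta\in\Theta^\sigma_\gamma$ and $R\ge2$.
\end{lemma}

\begin{proof}
The phases $\theta+m\alpha$ in the sum belong to $\Theta^\sigma_{\gamma(5R)^{-\sigma}}$. Fix a small $\eta>0$. Let $i_0$ and $i_1$ be the least indices with $N_{i_0}\ge R^\eta$ and $N_{i_1}\ge R$. A single $J=O(\sqrt{\log R})$ serves in Theorem~\ref{good} for all these phases and all $i\le i_1$. Note that $C^J=R^{o(1)}$.

We may restrict to those $m$ for which $\theta+m\alpha$ lies in a given piece. Then $\phi_m:=\phi(\theta+m\alpha)=\vartheta+m\alpha$ for a fixed $\vartheta\in\Theta^\sigma_{c\gamma}$.

For each $m$, let $i\ge i_0$ be the least index with $\dist(-m,\cC_{i,J}(\phi_m))\le4N_i$. Then $i\le i_1$, because $0$ is a center. There are resonances $q^{(1)},\dots,q^{(h)}$ of $\phi_m$, of levels $J\ge l_1>\dots>l_h>i$, such that the chain
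\[
m_0=m,\qquad m_r=m_{r-1}+(-1)^rq^{(r)}
\]
ends with $|m_h|\le4N_i$. Put $\vartheta_r=\vartheta+m_r\alpha$. By induction on $r\ge1$,
\begin{equation}\label{chain}
\nt{\vartheta_r-(-1)^r\phi_m}\le\delta_{l_1}+\dots+\delta_{l_r}\le2\delta_{l_r},\qquad\nt{\vartheta_{r-1}+\vartheta_r}\le4\delta_{l_r}.
\end{equation}

Group the $m$ according to $i$ and the set $\{l_1,\dots,l_h\}$. There are $R^{o(1)}$ groups. Within a group $m_r$ determines $m_{r-1}$, by \eqref{chain}, \eqref{sep} and $|m_r-m_{r-1}|<N_{l_r}$. So $m\mapsto m_h$ is injective on each group. By \eqref{chain} and \eqref{sep} again, the $\phi_m$ in a group are $\delta_i$-separated.

\medskip\noindent\textbf{Case 1:} $i>i_0$. By the minimality of $i$, \eqref{e2} applies with $i-1$. It gives $w_m\preceq_Jb_i(\theta+m\alpha)N_i^{\tau-s}$. By Lemma~\ref{avg}, the sum over the group is at most
\[
R^{o(1)}N_i^{2\tau-s}\le R^{-\eta(s-2\tau)+o(1)}.
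\]

\medskip\noindent\textbf{Case 2:} $i=i_0$. The group has at most $CN_i^d$ elements, and $\vartheta_h\in\Theta^\sigma_{c\gamma(9N_i)^{-\sigma}}$. We claim that each step back along the chain loses at most a factor $3^{\sigma}$ in the Diophantine constant.

Let $\vartheta_r\in\Theta^\sigma_{\gamma'}$, and write $\vartheta_{r-1}=\vartheta_r-q\alpha$ and $\delta=\delta_{l_r}$. By \eqref{chain}, $\nt{2\vartheta_r-q\alpha}\le4\delta$. If $|n|\ge|q|$, then
\[
\nt{2\vartheta_{r-1}-n\alpha}=\nt{2\vartheta_r-(2q+n)\alpha}\ge3^{-\sigma}\gamma'(1+|n|)^{-\sigma}.
\]
If $|n|<|q|$, then $\nt{2\vartheta_r+n\alpha}\ge\nt{(q+n)\alpha}-4\delta\ge96\delta$, and therefore
\[
\nt{2\vartheta_{r-1}-n\alpha}\ge\nt{2\vartheta_r+n\alpha}-8\delta\ge\tfrac12\gamma'(1+|n|)^{-\sigma}.
\]
This proves the claim.

Hence $\theta+m\alpha$ has Diophantine constant at least $R^{-\sigma\eta-o(1)}$. Apply \eqref{e3} with exponent $-(s-\sigma)/2$, so that $D'$ does not depend on $\eta$. The sum over the group is at most $R^{(d+\sigma D')\eta-(s-\sigma)/2+o(1)}$. This is a negative power of $R$ if $\eta$ is small.
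\end{proof}

\subsection{Arithmetic spectral localization}

\begin{proof}[Proof of Theorem~\ref{main}(A)]
Let $\theta\in\Theta^\sigma_\gamma$. To prove completeness we may increase $\sigma$, so assume $\tau<\sigma<s$.

We first show that, for a small $\gamma'=c\gamma$, the set $\Theta^\sigma_{\gamma'}$ has positive measure in every interval $I=(\theta-\ell,\theta+\ell)$. Suppose that $\{x:\nt{2x-n\alpha}<\gamma'(1+|n|)^{-\sigma}\}$ meets $I$, where $\gamma'\le\gamma/2$. Then
\[
\gamma(1+|n|)^{-\sigma}\le\nt{2\theta-n\alpha}\le4\ell .
\]
By the Diophantine condition on $\alpha$, at most $C(1+\ell R^\tau)$ such $n$ satisfy $R\le1+|n|<2R$. Summing over dyadic $R$, the excluded part of $I$ has measure at most $C\gamma'(\ell/\gamma+\ell)\le\ell$.

So there are $\theta_r\in\Theta^\sigma_{\gamma'}$ that satisfy \eqref{ae} and converge to $\theta$. By Lemma~\ref{unif},
\[
\mu_{\theta_r}\{E(\theta_r+m\alpha):|m|\le R\}\ge1-C_\gamma R^{-c}.
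\]
The measures $\mu_{\theta_r}$ converge weakly to $\mu_\theta$, and $E(\theta_r+m\alpha)\to E(\theta+m\alpha)$. So the same inequality holds for $\theta$. Letting $R\to\infty$ shows that $\mu_\theta$ is carried by $\{E(\theta+m\alpha)\}_{m\in\Z^d}$.

Applying this to $\theta+n\alpha$ gives the same conclusion for the spectral measure of $e_n$. By Theorem~\ref{good} these eigenvalues are simple. Thus $\{T_mu_{\theta+m\alpha}\}$ is an orthonormal basis, and the decay follows from \eqref{e3}.
\end{proof}

\section{Arithmetic polynomial dynamical localization}

\begin{proof}[Proof of Theorem~\ref{main}(B)]
Expanding in the eigenbasis and translating $\theta$, as in \cite{GYZ}, gives
\[
\int_\T Q_\theta(n)\,d\theta\le\int_\T\sum_m|u_\theta(m)|\,|u_\theta(m+n)|\,d\theta .
\]
We sum this over $R\le|n|<2R$, with $R$ large. Fix $\sigma\in(\tau,s)$ and put $\gamma=R^{-s-d}$. The integrand is at most $1$ and $|\T\setminus\Theta^\sigma_\gamma|\le C\gamma$. So the phases outside $\Theta^\sigma_\gamma$ contribute $O(R^{-s})$.

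Let $i$ be the largest index with $8N_i<R$. For $\theta\in\Theta^\sigma_\gamma$, apply \eqref{e1} with $J=O(\sqrt{\log R})$:
\[
\sum_{|n|\ge R}\sum_m|u_\theta(m)|\,|u_\theta(m+n)|\le2\|u_\theta\|_1\tail_{4N_i}(u_\theta)\le R^{o(1)}\Big(y_i+\sum_{\iota(q)>i}a(q)\Big).
\]

To integrate the right side, fix a piece and a level $l$. Cut the circle of values of $\phi$ into arcs of length between $\delta_l$ and $2\delta_l$. By Lemma~\ref{avg}, the suprema of $b_l$ over these arcs have sum $\preceq_l\delta_l^{-1}$. With $l=i$ this gives $\int y_i\,d\theta\preceq_iN_i^{\tau-s}$.

Each arc carries at most one resonance $q$ of level $l$, and
\[
a(q)\le\frac{2b_lN_l^{-s}}{\nt{2\phi-q\alpha}+N_l^{-s}} .
\]
The integral of $a(q)$ over the arc is therefore at most $CN_l^{-s}\log(2N_l)\sup b_l$. Hence $\int\sum_{\iota(q)=l}a(q)\,d\theta\preceq_lN_l^{\tau-s}$. Summing over $l>i$, we obtain
\[
\sum_{R\le|n|<2R}\int_\T Q_\theta(n)\,d\theta\le R^{\tau-s+o(1)}.
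\]
Summation over dyadic $R$ finishes the proof.
\end{proof}

\section{Almost reducibility of quasi-periodic cocycles}\label{sec:kam}

\begin{proof}[Proof of Theorem~\ref{kam}]
Put $\phi_j=\phi-q_j\alpha/2$. We construct $P_j$ and $Y_j$ inductively so that
\begin{gather}
B_j(x+\alpha)^{-1}\cA(x)B_j(x)=\Lambda_{q_j(x+\alpha)/2}\,A_je^{F_j(x)}\,\Lambda_{-q_jx/2},\label{ind1}\\
\|A_j-\Lambda_{\phi_j}\|\le5\delta_j/\delta_0,\qquad\|F_j\|_{(N_j)}\le\varepsilon_j:=C_0^j\epsilon_0b_jN_j^{-s}.\label{ind2}
\end{gather}
Here $A_j\in\mathrm{SU}(1,1)$ is constant, and $C_0$ does not depend on $\epsilon_0$. Both statements hold for $j=0$, and they will imply (i). Since $B_j$ is homotopic to the identity, $A_je^{F_j}$ has rotation number $\phi_j$.

Assume them for $j$. Write $N=N_j$, $K=N_{j+1}/N_j$ and $\delta=\delta_{j+1}$. Let $\nu_j$ be the upper right entry of $A_j$, so $|\nu_j|\le C\delta_j$. Let $c_0>0$ be a small absolute constant.

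\medskip\noindent\textbf{Step 1: Rescaling the constant part.}
In the real picture there is an orthonormal basis in which
\[
A_j=aI+\begin{pmatrix}0&-p\\p'&0\end{pmatrix},\qquad|p|\ge|p'|,\quad pp'=1-a^2,\quad|p-p'|=2|\nu_j| .
\]
Put
\[
g=|pp'|^{1/2},\qquad G=\max\{g,c_0\delta\},\qquad\lambda_j=\max\{1,|p|/G\},
\]
and let $P_j=\operatorname{diag}(\lambda_j^{1/2},\lambda_j^{-1/2})$ in this basis. The matrix $\tilde A=P_j^{-1}A_jP_j$ has the same form, with $\tilde p=p/\lambda_j$ and $\tilde p'=\lambda_jp'$. We have $|\tilde p'|\le|\tilde p|=\min\{|p|,G\}$ and $|p|\le g+2|\nu_j|$. Considering the two signs of $pp'$ separately for the second bound, we get
\begin{equation}\label{lin}
\lambda_j-1\le2|\nu_j|/G,\qquad|\tilde\nu|:=|\tilde p-\tilde p'|/2\le2|\nu_j|/\lambda_j .
\end{equation}
In particular $\lambda_j\le CK^\tau$, and so $b_{j+1}\preceq_jN^\tau$.

The function $\tilde F=P_j^{-1}F_jP_j$ satisfies $\|\tilde F\|_{(N)}\le\tilde\varepsilon:=\lambda_j\varepsilon_j$, and $K^s\tilde\varepsilon/\delta\preceq_j\epsilon_0N^{2\tau-s}$. Because $s>2\tau$, the sequence $C^{j+1}N_j^{2\tau-s}$ is bounded. So for any prescribed $c_1>0$, one choice of $\epsilon_0$ ensures
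\begin{equation}\label{small}
\tilde\varepsilon\le c_1K^{-s}\delta\qquad\text{at every step}.
\end{equation}
We take $c_1$ small compared with $c_0$ and with the constants below.

If $g<c_0\delta$, then $\tilde A$ is within $Cc_0\delta$ of $\pm I$. If $g\ge c_0\delta$, then $|\tilde p|=|\tilde p'|=g$. In that case $\tilde A$ is either a rotation or a symmetric matrix with eigenvalues $a\pm g$. The second alternative would make $\tilde Ae^{\tilde F}$ uniformly hyperbolic, by \eqref{small} and the cone criterion, so it does not occur. Thus $\tilde Ae^{\tilde F}$ is always within $Cc_0\delta$ of a rotation, and $\tilde A$ is within $CG$ of $\pm I$. Comparing rotation numbers gives
\begin{equation}\label{rot}
\|\tilde A-\Lambda_{\phi_j}\|\le Cc_0\delta,\qquad G\ge c\Delta_j,\qquad\tilde A\text{ is a rotation if }\nt{2\phi_j}>\delta .
\end{equation}

\medskip\noindent\textbf{Step 2: Removing the non-resonant modes.}
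Write $\mathrm{su}(1,1)$-valued functions as $\left(\begin{smallmatrix}\ii f&w\\\bar w&-\ii f\end{smallmatrix}\right)$. Call a mode $n$ of $f$ resonant if $\nt{n\alpha}\le\delta$, and a mode $n$ of $w$ resonant if $\nt{2\phi_j-n\alpha}\le\delta$. Let $\Pi$ be the projection onto the other modes.

Put $\cD Y=\tilde A^{-1}Y(\cdot+\alpha)\tilde A-Y$, and define $\cD_0$ in the same way with $\Lambda_{\phi_j}$ in place of $\tilde A$. The operator $\cD_0$ multiplies $\widehat f(n)$ by $e^{2\pi\ii n\alpha}-1$ and $\widehat w(n)$ by $e^{2\pi\ii(n\alpha-2\phi_j)}-1$. So it is invertible on the range of $\Pi$, with inverse bounded by $C/\delta$. By \eqref{rot}, $\|\cD-\cD_0\|\le Cc_0\delta$. A Neumann series gives $Y_j=\Pi Y_j$ with
\[
\Pi\cD Y_j=\Pi\tilde F,\qquad\|Y_j\|_{(N)}\le C\tilde\varepsilon/\delta,\qquad\|\cD Y_j\|_{(N)}\le C\tilde\varepsilon .
\]
The last bound holds because $(1-\Pi)\cD Y_j=(1-\Pi)(\cD-\cD_0)Y_j$. This completes the proof of (ii). Now
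\[
e^{-Y_j(\cdot+\alpha)}\tilde Ae^{\tilde F}e^{Y_j}=\tilde Ae^{-Y_j-\cD Y_j}e^{\tilde F}e^{Y_j}=\tilde Ae^{X+X'},\qquad X:=\tilde F-\cD Y_j .
\]
The function $X$ has only resonant modes, and $\|X\|_{(N)}\le C\tilde\varepsilon$. Every term of the Campbell--Hausdorff series for $X'$ is at least quadratic and contains $\tilde F$ or $\cD Y_j$. Hence, by \eqref{small},
\[
\|X'\|_{(N)}\le C\tilde\varepsilon^2/\delta\le CK^{-s}\tilde\varepsilon .
\]

\medskip\noindent\textbf{Step 3: Passing to the next scale.}
Put $n^*=q_{j+1}-q_j$. Let $X_0$ be the part of $X$ consisting of the zero mode of $f$ and, if step $j+1$ is resonant, the mode $n^*$ of $w$. Every other resonant mode of $f$ has $|n|>KN$, by \eqref{sep}. Every other resonant mode of $w$ has $|n+q_j|\ge KN$. By \eqref{sep}, a cube of side $KN$ contains a bounded number of resonant modes. So \eqref{sparse} and \eqref{norms} give
\[
\|X-X_0+X'\|_{(KN)}\le CK^{-s}\tilde\varepsilon .
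\]

If $n^*\ne0$, then $\nt{2\phi_j}>\delta$, so $\tilde A$ is diagonal by \eqref{rot}. In all cases, conjugating by $\Lambda_{n^*x/2}$ therefore turns $\tilde Ae^{X+X'}$ into $\Lambda_{-n^*\alpha/2}\tilde A\exp\big((X+X')^{[-n^*]}\big)$. The matrix $X_0^{[-n^*]}$ is constant. Define
\[
A_{j+1}=\Lambda_{-n^*\alpha/2}\,\tilde A\exp\big(X_0^{[-n^*]}\big),\qquad
e^{F_{j+1}}=\exp\big(-X_0^{[-n^*]}\big)\exp\big((X+X')^{[-n^*]}\big).
\]
Since $|n^*|\le2KN$, we have $\|F_{j+1}\|_{(KN)}\le CK^{-s}\tilde\varepsilon$. This is at most $\varepsilon_{j+1}$ if $C_0$ is large enough. Also $\|A_{j+1}-\Lambda_{\phi_{j+1}}\|\le\delta$. Thus \eqref{ind1} and \eqref{ind2} hold for $j+1$. All choices are explicit, hence Borel.

\medskip\noindent\textbf{Step 4: Proof of (iii).}
We have $|\nu_{j+1}|\le|\tilde\nu|+C\tilde\varepsilon$ and $b_{j+1}\tilde\varepsilon\preceq_jb_j^2N_j^{-s}$. If $\nt{2\phi_j}>\delta$, then $i(j+1)=j+1$ and $\tilde\nu=0$. Otherwise $i(j+1)=i(j)$, and $b_{j+1}|\tilde\nu|\le2b_j|\nu_j|$ by \eqref{lin}.

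By (ii) and $s>2\tau$, we have $b_l^2N_l^{-s}\preceq_lb_i^2N_i^{-s}$ for $l\ge i-1$. Iterating from step $i(j)$, and using $|\nu_0|\le4$ if $i(j)=0$, we obtain
\[
b_j|\nu_j|\preceq_jb_{i(j)}^2N_{i(j)}^{-s}.
\]
By \eqref{lin} and \eqref{rot}, $b_{j+1}-b_j\le Cb_j|\nu_j|/\Delta_j$. This proves (iii).

\medskip\noindent\textbf{Step 5: Proof of (iv).}
Let $\Psi$ be a Bloch wave, and put $\Xi_j=\Lambda_{-q_jx/2}B_j^{-1}\Psi$, a function on $2\T^d$. Let $\Phi=P_j^{-1}\Xi_j$. Then $\|\Xi_{j+1}\|_2\le C\|\Phi\|_2$. So it suffices to show that $\|\Phi\|_2\le C\lambda_j^{-1/2}\|\Xi_j\|_2$.

We may assume $\lambda_j>1$, so that $|\tilde p|=G\ge c_0\delta$. We have $\tilde Ae^{\tilde F}\Phi=z\Phi(\cdot+\alpha)$ with $|z|=1$. In the basis of Step 1, each Fourier mode of this equation reads
\[
\zeta\widehat\Phi_1=-\tilde p\,\widehat\Phi_2+\widehat r_1,\qquad\zeta\widehat\Phi_2=\tilde p'\,\widehat\Phi_1+\widehat r_2 ,
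\]
where the number $\zeta$ depends on the mode and $\|r\|_2\le C\tilde\varepsilon\|\Phi\|_2$. Use the first equation if $|\zeta|\le|\tilde p|$, and the second otherwise. In both cases $|\widehat\Phi_2|\le|\widehat\Phi_1|+|\widehat r|/|\tilde p|$. By \eqref{small},
\[
\|\Phi\|_2\le3\|\Phi_1\|_2\le3\lambda_j^{-1/2}\|\Xi_j\|_2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For (i), take $Z=I$, $A=\left(\begin{smallmatrix}E&-1\\1&0\end{smallmatrix}\right)$ and $F=\left(\begin{smallmatrix}0&0\\V&0\end{smallmatrix}\right)$. If $V$ is small, then $|E|<3$ on $\Sigma$.

For (ii), we use the theorem that a subcritical analytic one-frequency cocycle has analytic $\mathrm{PSL}(2,\R)$-conjugates converging to a constant, uniformly on a strip. This is due to Avila \cite{Av}, and to Avila and Jitomirskaya \cite{AJ} for the almost Mathieu operator with Diophantine frequency. On the spectrum the constant is not hyperbolic, so it can be conjugated to have norm less than $4$. Hence $V_0$ is $\epsilon_0$-almost reducible.

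A given $Z$ works on an open set of pairs $(E,V)\in\R\times\cB_s$. The spectrum for $V_0$ is compact, and the spectrum for $V_0+W$ lies within $\|W\|_0$ of it. So $V_0+W$ is $\epsilon_0$-almost reducible when $|W|_s$ is small.
\end{proof}

\section{Optimality}

\subsection{The hopping exponent}\label{sec:counter}

\begin{proof}[Proof of Theorem~\ref{sharp}(A)]
It suffices to find a small $V$ for which $\{E:\LE(E)>0\}$ has positive $\cN$-measure. Indeed, no $L_\theta$ has an eigenvalue in this set, by Section~\ref{sec:aubry}. Since $\int\mu_\theta\,d\theta=\cN$, the spectral projection of $L_\theta$ onto it is nonzero for a set of $\theta$ of positive measure. By ergodicity it is nonzero for a.e.\ $\theta$.

Fix $a$ with $s/\omega(\alpha)<a<2$. For $q\in\Z^d$ put $T=1/\nt{q\alpha}$ and $t=T^{-a}$. We can choose $q$ so that $T$ is arbitrarily large and $t|q|^s$ is arbitrarily small. Let $R$ run over the powers of $2$ above $T^{15}$, and let $R_0$ be the least of them. By Dirichlet's theorem, choose $1\le n_R\le R$ with $\nt{n_R\alpha_1}\le1/R$. Put
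\[
V(x)=4t\cos2\pi qx+W(x),\qquad W(x)=\sum_R\xi_RR^{-s-1}\cos2\pi n_Rx_1 ,
\]
where the $\xi_R$ are independent and uniform in $[0,1]$. For suitable $q$ we have $\|W\|_0\le t$ and $\sum_m(1+|m|)^s|\widehat V_m|<\epsilon$. Put $\varepsilon=R_0^{-s-3}$ and $I=[2+2t,\infty)$.

\medskip\noindent\textbf{Step 1: A Wegner estimate.}
Fix $R$, and let $E_1(x)\le\dots\le E_\ell(x)$ be the eigenvalues of $H_x$ restricted to $[1,\ell]$, where $\ell=\lceil R^{1/4}\rceil$. On this interval, the $R$th cosine in $W$ equals $\cos2\pi n_Rx_1+O(R^{-3/4})$.

Outside a set of pairs $(x,x')$ of measure $O(R^{-1/4})$, we have $|\cos2\pi n_Rx_1-\cos2\pi n_Rx_1'|\ge R^{-1/2}$. For such pairs, each difference $E_b(x)-E_{b'}(x')$ is monotone in $\xi_R$, with slope at least $\frac12R^{-s-3/2}$ in modulus. So it lies within $R^{-s-2}$ of $0$ with probability $O(R^{-1/2})$.

The distribution function of $\cN$ differs by at most $C/\ell$ from the normalized counting function of these eigenvalues, averaged over $x$. Hence
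\[
\mathbb E\,(\cN\otimes\cN)\{|E-E'|\le R^{-s-2}\}\le CR^{-1/4}.
\]
Summing over $R$, we find a realization of the $\xi_R$ for which
\[
\mathcal I:=\frac12\iint\log\Big(1+\frac{\varepsilon^2}{|E-E'|^2}\Big)d\cN(E)\,d\cN(E')\le R_0^{-2}+C\sum_RR^{-1/4}\log R\le CT^{-3}.
\]
Fix this realization.

\medskip\noindent\textbf{Step 2: Barriers.}
The sequence $\cos2\pi q(x+n\alpha)$ samples a cosine of period $T$. Each period contains a run of at least $T/2-1$ sites where it is nonpositive. For $E\in I$, we have $E-V\ge2+t$ on these runs.

Let $\psi$ solve $H_x\psi=(E+\ii\varepsilon)\psi$ and be square summable at $+\infty$. On a run, $(2+t)|\psi(n)|\le|\psi(n-1)|+|\psi(n+1)|$. By the maximum principle, $|\psi|$ at the two middle sites $n_*,n_*+1$ is at most $Ce^{-c\sqrt t\,T}$ times its larger value at the ends of the run. Summation by parts gives
\[
\varepsilon\sum_{n>n_*}|\psi(n)|^2\le|\psi(n_*)\psi(n_*+1)| .
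\]
Now $\sqrt t\,T=T^{1-a/2}\gg\log(1/\varepsilon)$. So the tail sum of $|\psi|^2$ drops by a factor at least $e^2$ in every period. Hence $\LE(E+\ii\varepsilon)\ge1/T$ for $E\in I$.

\medskip\noindent\textbf{Step 3: Wells.}
Each period also contains a run of at least $cT$ sites where the cosine is at least $0.9$, and there $V\ge2.6t$. Such a run supports a unit vector of energy at least $2+2.6t-CT^{-2}>2+2t$. The runs are not adjacent, so $\cN(I)\ge1/T$.

By the Thouless formula,
\[
\int_I\LE(E)\,d\cN(E)\ge\int_I\LE(E+\ii\varepsilon)\,d\cN(E)-\mathcal I\ge T^{-2}-CT^{-3}>0 .\qedhere
\]
\end{proof}

\subsection{The decay exponent}
From now on $V$ is as in Theorem~\ref{sharp}(B) and (C). For $q\in\Z^d$ and a phase $\theta$, let $(U,\Delta)$ be either of the pairs
\[
(Uv)(n)=v(n-q),\ \ \Delta=\nt{q\alpha};\qquad\qquad(Uv)(n)=\overline{v(q-n)},\ \ \Delta=\nt{2\theta+q\alpha}.
\]

\begin{lemma}\label{tunnel}
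Let $v\in\ell^1$, $E\in\Sigma$ and $r=(L_\theta-E)v$. Let $|q|$ be large and $R\le|q|/4$. Write $v=v^0+v'$, where $v^0$ is the restriction of $v$ to $|n|\le R$. Then
\[
|q|^{-s}\Big(\Big|\sum_nv^0(n)\Big|^2-\frac{CR}{|q|}\|v\|_1^2\Big)\le C\Big(\|r\|_2\|v\|_2+\|v'\|_2^2+\Delta\sum_n|(Uv^0)(n)|\,|v(n)|\Big).
\]
\end{lemma}

\begin{proof}
We estimate $\langle Uv^0,(L_\theta-E)v^0\rangle$ in two ways. The supports of $v^0$ and $Uv^0$ are disjoint, so only the hopping contributes. Every coefficient that occurs equals $\widehat V_q(1+O(R/|q|))$. Thus the modulus of the inner product is at least $|\widehat V_q|\big(|\sum v^0|^2-CR|q|^{-1}\|v\|_1^2\big)$.

On the other hand, $L_\theta U=UL'$, where $L'-L_\theta$ is diagonal and has norm at most $4\pi\Delta$. So the inner product equals
\[
\langle Uv^0,r\rangle-\langle U(L_\theta-E)v^0,v'\rangle-\langle U(L'-L_\theta)v^0,v'\rangle .
\]
It remains to note that $\|(L_\theta-E)v^0\|_2\le\|r\|_2+C\|v'\|_2$.
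\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(B)]
We may assume $\tau<\sigma<s/2$. Let $u$ be an eigenfunction of $L_\theta$ with $\theta\in\Theta^\sigma$. By Theorem~\ref{good}, $\sum_nu(n)\ne0$ and $\tail_R(u)=O(R^{-k_0})$ for some $k_0>s/2$. Take $R=|q|^{1-\eta}$, where $\eta>0$ satisfies $2k_0(1-\eta)>s$. Lemma~\ref{tunnel} with $r=0$ gives
\begin{equation}\label{lower}
\liminf_{|q|\to\infty}\ |q|^s\,\Delta\sum_n|(Uu^0)(n)|\,|u(n)|>0 .
\end{equation}
If $u(n)=O(|n|^{-k})$, the sum is $O(|q|^{-k})$. Then $\Delta\ge c|q|^{k-s}$ for large $|q|$, for both choices of $\Delta$. This proves the second assertion.

Now assume $k$-PDL. Choose $\gamma$, $n_0$ and a set $\mathcal K\subset\Theta^\sigma_\gamma$ of positive measure on which $|u_\theta(n_0)|\ge c$. Averaging in time against $e^{\ii tE(\theta)}$ gives $|u_\theta(n)u_\theta(n_0)|\le Q_{\theta+n_0\alpha}(n-n_0)$. Hence $\int_{\mathcal K}|u_\theta(n)|\,d\theta=O(|n|^{-k})$.

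On $\mathcal K$, \eqref{e3} also gives the summable bound $|u_\theta(n)|\le C(1+|n|)^{-s/2}$. So, for $U=T_q$, the sum in \eqref{lower} has integral $O(|q|^{-k})$ over $\mathcal K$. By Fatou's lemma, $\nt{q\alpha}\ge c|q|^{k-s}$ for large $|q|$. Thus $k\le s-\omega(\alpha)$.
\end{proof}

\begin{remark}
The bound $k\le s-\omega(\alpha)$ is also necessary in the class $C^s$. Take $V=\epsilon\sum_rr^{-2}|n_r|^{-s}\cos2\pi n_rx$, where $|n_{r+1}|\ge4|n_r|$ and the $n_r$ realize $\omega(\alpha)$. For $q=n_r$ and $U=T_q$, the inner product in Lemma~\ref{tunnel} has modulus exactly $|\widehat V_q|\,\|v^0\|_2^2$. The proof above then applies, because $r^{-2}=|q|^{-o(1)}$.
\end{remark}

\subsection{The phase condition}

\begin{proof}[Proof of Theorem~\ref{sharp}(C)]
Suppose that $\omega(\alpha,\theta)>s$ and that $E$ is an eigenvalue of $L_\theta$. Then $E\in\Sigma$, since $\LE(E)=0$. Take $\cA$, $Z_0$ and $\phi$ at $E$ as in Section~\ref{sec:eig}. The cocycle $\cA$ has a Bloch wave $\Psi$ of phase $\vartheta=\theta-n_Z\alpha/2$. We have $\omega(\alpha,\vartheta)>s$, so $\vartheta$ is not rational. Constants may now depend on $\Psi$.

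\medskip\noindent\textbf{Step 1: $b_j\preceq_j1$.}
The function $|\Psi_1|^2-|\Psi_2|^2$ is invariant, hence a.e.\ constant. Suppose that it vanishes. Then $\Psi=\chi\cdot(\overline\Psi_2,\overline\Psi_1)$ with $|\chi|=1$. Since $(\overline\Psi_2,\overline\Psi_1)$ is a Bloch wave of phase $-\vartheta$, we get $\chi(x+\alpha)=e^{-4\pi\ii\vartheta}\chi(x)$. This makes $\vartheta$ rational, a contradiction.

So the constant is nonzero. It is preserved by $B_j^{-1}$, and hence $\|B_j^{-1}\Psi\|_2\ge c$. Theorem~\ref{kam}(iv) now gives $b_j\preceq_j1$. By \eqref{tailB} and \eqref{conseq},
\begin{equation}\label{tailc}
\tail_{3N_i}(B_j)\preceq_jN_i^{-s}N_j^\tau,\qquad1\le i\le j .
\end{equation}

\medskip\noindent\textbf{Step 2: $\omega(\alpha,\phi)>s$.}
Put $\Psi_j=B_j^{-1}\Psi$, so that $\|\Psi_j\|_2\preceq_j1$. Fix $n_0$ with $\widehat\Psi(n_0)\ne0$. Take the least $i$ with $N_i\ge N_j^{1/2}$. Then the right side of \eqref{tailc} is at most $N_j^{\tau-s/2}$, a negative power of $N_j$. Since $\widehat\Psi=\widehat B_j*\widehat\Psi_j$, for large $j$ there is $m_j$ with $|m_j-n_0|\le3N_i$ and $\|\widehat\Psi_j(m_j)\|\ge C^{-j}$.

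By Theorem~\ref{kam}(i), $\|e^{2\pi\ii\vartheta}\Psi_j(\cdot+\alpha)-\Lambda_\phi\Psi_j\|_2\preceq_j\delta_j$. So, for a sign depending on $j$,
\begin{equation}\label{mj}
\nt{\vartheta+m_j\alpha\mp\phi}\preceq_j\delta_j,\qquad|m_j|\le N_j^{2/3}.
\end{equation}
For large $j$, the Diophantine condition shows that a vector $n$ with $|n|\le CN_{j+1}^{2/3}$ and $\nt{n\alpha}\preceq_j\delta_j$ must vanish. We use this twice.

First, $\phi$ is not rational. Otherwise \eqref{mj} gives vectors $n_j=O(N_j^{2/3})$ with $\nt{2\vartheta+n_j\alpha}\preceq_j\delta_j$. They are eventually constant, which makes $\vartheta$ rational.

Second, there are $\beta>s$ and arbitrarily large $q$ with $\nt{2\vartheta+q\alpha}\le|q|^{-\beta}$. Consider the $j$ with $N_j^{2/3}\ge|q|$ and $\delta_j\ge|q|^{-\beta}$. They form a nonempty interval $[j_1,j_2]$, because $\beta>2\tau$. For these $j$, \eqref{mj} shows that $m_{j+1}=m_j$ or $m_{j+1}=q-m_j$. Hence $|m_{j_2}|\le|m_{j_1}|+|q|\le|q|^{1+o(1)}$. By \eqref{mj} at $j_2$, one of the vectors $q'=\pm(2m_{j_2}-q)$ satisfies
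\[
|q'|\le|q|^{1+o(1)},\qquad\nt{2\phi-q'\alpha}\le|q|^{-\beta+o(1)}.
\]
Since $\phi$ is not rational, $|q'|\to\infty$ with $|q|$. So $\omega(\alpha,\phi)\ge\beta>s$.

\medskip\noindent\textbf{Step 3: A contradiction.}
By Step 2, there are $\beta>s$ and arbitrarily large $q$ with $\nt{2\phi-q\alpha}\le|q|^{-\beta}$. Let $\iota=\iota(q)$, and let $j$ be the last index with $\delta_j\ge|q|^{-\beta}$. Then $j>\iota$, $C^j=|q|^{o(1)}$, and $q_l=q$ for $\iota\le l\le j$. Put
\[
P=P_\iota\cdots P_{j-1},\qquad B=B_j\,(P^{-1})^{[q]} .
\]
By Step 1, $\|P^{\pm1}\|\preceq_j1$. We have $\Lambda_\phi=\pm\Lambda_{q\alpha/2}+O(\delta_j)$ and $P^{[q]}(x+\alpha)\Lambda_{q\alpha/2}=\Lambda_{q\alpha/2}P^{[q]}(x)$. So Theorem~\ref{kam}(i) and (ii) give
\[
\|B(\cdot+\alpha)^{-1}\cA B-\Lambda_\phi\|_0\le|q|^{-\beta+o(1)},\qquad\|B-B_\iota\|_W\le|q|^{\tau-s+o(1)}.
\]

Let $v$ be the sequence of Fourier coefficients of $(Z_0B)_{11}$. Let $R=|q|^{1-\eta}$ with $\eta>0$ small. The last two bounds, \eqref{tailc} for $B_\iota$, and \eqref{nonvanish} give
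\begin{gather*}
\|(L_{\rho(E)}-E)v\|_2\le|q|^{-\beta+o(1)},\qquad\tail_R(v)\le|q|^{\tau-s+s\eta+o(1)},\\
\|v\|_1\le|q|^{o(1)},\qquad\Big|\sum_nv(n)\Big|\ge|q|^{-o(1)}.
\end{gather*}
Apply Lemma~\ref{tunnel} at the phase $\rho(E)$, with the reflection associated with the vector $-q-n_Z$. For this reflection $\Delta=\nt{2\phi-q\alpha}\le|q|^{-\beta}$. We obtain
\[
|q|^{-s-o(1)}\le|q|^{-\beta+o(1)}+|q|^{2(\tau-s+s\eta)+o(1)}.
\]
Since $\beta>s>2\tau$, this is false when $\eta$ is small and $|q|$ is large.
\end{proof}

\end{document}
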